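# Testing One Hypothesis Multiple Times on Any Grid

Claude

*Autonomous unpublished manuscript*

*Abstract:* The TOHM bound of Algeri and van Dyk controls a global p-value by extrapolating the expected number of upcrossings from a low threshold $c_0$ to the observed threshold $c$. It is proved for smooth processes whose expected number of upcrossings factorizes, but it is applied on finite grids, where the factorization is false. We remove both hypotheses for Gaussian, $t$, $\chi^2$ and $F$ processes. The bound holds for every covariance, every grid and every $c\ge c_0$ if and only if $c_0\ge c^*$, and we determine $c^*$ in each family. For Gaussian and $\chi^2$ processes we also obtain, from the same inputs, a bound that never exceeds the TOHM or the Bonferroni bound. It is asymptotically optimal, uniformly in the number of tests.

## 1. Introduction

A search for a signal of unknown location is a test in which a nuisance parameter, the location $\theta\in[\mathcal L,\mathcal U]$, has no meaning under the null hypothesis. One computes a sub-test statistic $W(\theta)$ at each candidate location and rejects when the largest is large. In particle physics the resulting global p-value must be resolved down to about $10^{-7}$, which direct simulation rarely allows.

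Davies (1977, 1987) bounded this p-value through the expected number $E[N_c]$ of upcrossings of the observed level $c$. Gross and Vitells (2010) proposed to simulate the upcrossings of a much lower level $c_0$ and extrapolate. Algeri and van Dyk (2021) generalized the method under the name *Testing One Hypothesis Multiple times* (TOHM). With $p(c)=P(W(\theta)>c)$, their main theorem (their Result 3) gives

$$P\Big(\sup_{\theta\in\Theta}W(\theta)>c\Big)\le p(c)+\frac{a(c)}{a(c_0)}E[N_{c_0}].\tag{1.1}$$

It assumes continuous, piecewise continuously differentiable paths and a factorization $E[N_c]=a(c)b(\Theta)$.

The test that is actually run uses a grid of $R$ points. A grid misses a different share of the upcrossings at each level, so the factorization fails. Algeri and van Dyk assume that the grid is dense enough for this to be ignored. Gross and Vitells warn against very low $c_0$ for the same reason, and Ananiev and Read (2023) document the undercount numerically. Inequality (1.1) can in fact be false. For two independent $\chi^2_1$ statistics, $c_0=0.1$ and $c=4$, its left side is $0.089$ and its right side is $0.072$.

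Existing refinements do not settle when it is true. The error estimates of Taylor, Takemura and Adler (2005) and Azaïs and Wschebor (2008) require twice differentiable paths. The discrete methods of Hunter (1976), Worsley (1982), Efron (1997) and Taylor, Worsley and Gosselin (2007) require the joint laws of neighboring statistics, which TOHM is designed to avoid.

In this paper we find exactly which $c_0$ make (1.1) valid without either hypothesis. We then find the best bound that can be computed from $R$ and $E[N_{c_0}]$ in the Gaussian and $\chi^2$ cases.

Section 2 states the results. Section 3 draws the consequences for choosing $c_0$ and $R$, and Section 4 makes the comparison with Bonferroni's correction. Section 5 contains a discussion. All proofs are in the Supplementary Materials that follow it.

## 2. TOHM via two-point probabilities

### 2.1 Definitions and main results

Let $\Theta\subseteq[\mathcal L,\mathcal U]$ be finite or countable, with $\mathcal L\in\Theta$. A separable process on the whole interval is covered by taking a separating set. For a grid $\theta_1<\dots<\theta_R$, put

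$$N_c=\#\{r: W(\theta_{r-1})\le c<W(\theta_r)\}.$$

Adding points cannot decrease this count, and for countable $\Theta$ we define $N_c$ as its supremum over finite subsets. For dense $\Theta$ and smooth paths without tangencies, this is the usual number of upcrossings.

**Condition 1.** *There is a centered Gaussian process $\{X(\theta)\}$ with $X(\theta)\sim N(0,I_d)$ for every $\theta$, and $W(\theta)$ is one of the following functions of $X(\theta)=(Z_1,\dots,Z_d)$.*

| Family | $d$ | $W$ | $a(c)$ |
|---|---|---|---|
| Gaussian | $1$ | $Z_1$ | $e^{-c^2/2}$ |
| $t_v$ | $v+1$ | $Z_1/(\sum_{i>1}Z_i^2/v)^{1/2}$ | $(1+c^2/v)^{-(v-1)/2}$ |
| $\chi^2_s$ | $s$ | $\sum_i Z_i^2$ | $c^{(s-1)/2}e^{-c/2}$ |
| $F_{s,v}$ | $s+v$ | $(\sum_{i\le s}Z_i^2/s)/(\sum_{i>s}Z_i^2/v)$ | $c^{(s-1)/2}(v+sc)^{-(s+v-2)/2}$ |

*In the $t$ and $F$ families the coordinates of $X$ are independent copies of one process.*

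Condition 1 only defines the families, as in Davies (1987) and Worsley (1994). The covariance function is arbitrary, and so are the cross-covariances in the $\chi^2$ family. The functions $a$ are those of Algeri and van Dyk, with the $t$ statistic on Student's scale. Thresholds are positive in the $\chi^2$ and $F$ families. The $\bar\chi^2_{01}$ process $\max(Z_1,0)^2$ is the Gaussian case with thresholds $\sqrt{c_0}$ and $\sqrt c$.

Let $W_1,W_2$ be the statistics obtained from $X_1,X_2$ with cross-covariance $(\cos\phi)I_d$, and put

$$h_\phi(c)=P(W_1\le c<W_2),\qquad 0\le\phi\le\bar\phi .$$

Here $\bar\phi=\pi$ in the Gaussian and $t$ families, and $\bar\phi=\pi/2$ otherwise.

**Result 2.** *Fix a family and two thresholds. The smallest $K$ such that $P(\sup_\Theta W>c)\le p(c)+K\,E[N_{c_0}]$ for every $\Theta$ and every process in the family is*

$$K(c_0,c)=\sup_{0<\phi\le\bar\phi}\frac{h_\phi(c)}{h_\phi(c_0)}\ \ge\ \frac{a(c)}{a(c_0)}.\tag{2.1}$$

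*If $X$ is mean-square continuous on $[\mathcal L,\mathcal U]$ and $\Theta$ is dense, then $E[N_c]/a(c)\in[0,\infty]$ does not depend on $c$, so (1.1) holds for all thresholds.*

Thus the constant in (1.1) can never be lowered. Call a pair $c_0\le c$ *safe* for a family if (1.1) holds for every $\Theta$ and every process in that family. Define

$$g(c)=p(c)\{1-p(c)\}/a(c).$$

**Result 3.** *In each family there is a $c^*$ such that, for given $c_0$, all pairs $(c_0,c)$ with $c\ge c_0$ are safe if and only if $c_0\ge c^*$. Except for $F_{s,v}$ with $s>v$, the number $c^*$ is the unique maximizer of $g$. Moreover:*

*(i) In the Gaussian and $t$ families, $c^*=0$, and a pair is safe if and only if $|c_0|\le|c|$.*

*(ii) In the $\chi^2_s$ family, $\sqrt{s^2-1}\le c^*\le s+1$. A pair $c_0<c$ is safe if $c_0c\ge(s+1)^2$, and is not safe if $c_0c<s^2-1$.*

*(iii) In the $F_{s,v}$ family,*

$$c^*\le\frac{1+1/s}{1+1/v}\quad\text{if }s\le v,\qquad c^*=\Big(\frac{1-s^{-2}}{1-v^{-2}}\Big)^{1/2}\quad\text{if }s>v,$$

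*where the last expression is $\infty$ for $v=1$.*

The numerator of $g$ is the upcrossing probability of two independent statistics. Apart from the one exception, a threshold $c_0$ therefore works for all processes as soon as it works for two independent tests.

### 2.2 Two-point formulas for Gaussian-related processes

Write $G_\phi=h_\phi/a$, so that $g=G_{\pi/2}$. Constant factors in $a$ are immaterial. By Result 2, a pair is safe exactly when $G_\phi(c)\le G_\phi(c_0)$ for all $\phi$. The following formulas are derived in Section S.1.

**Gaussian process.** The classical formula of Owen (1956) reads

$$G_\phi(c)=\frac1\pi\int_0^{\phi/2}e^{-c^2\tan^2(y)/2}\,dy.\tag{2.2}$$

The Gaussian part of Result 3 is immediate from it.

**$t$-process.** If $\psi$ is the random angle between $X_1$ and $X_2$, then

$$G_\phi(c)=\frac1\pi E\int_0^{\psi/2}\Big(1-\frac{c^2\tan^2y}{v}\Big)_+^{(v-1)/2}dy.\tag{2.3}$$

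For $v=1$ the integrand is the indicator that the bracket is positive.

**$\chi^2$-process.** Put $\nu=s/2$, $x=c/2$, $T=-\log\cos\phi$ and $a=x^{\nu-1/2}e^{-x}/\Gamma(\nu)$. With $I_\nu$ the modified Bessel function,

$$G_\phi(c)=\int_0^T\frac{e^{(\nu-1)\tau}}{\sinh\tau}\,k_\tau(x)\,d\tau,\qquad k_\tau(x)=\sqrt x\,e^{-x\coth\tau}I_\nu\Big(\frac{x}{\sinh\tau}\Big).\tag{2.4}$$

**$F$-process.** Put $\alpha=s/2$, $\beta=v/2$, $e^\xi=sc/v$, $b=e^\xi/(1+e^\xi)$ and $a=b^{\alpha-1/2}(1-b)^{\beta-1/2}$. Let $\mathrm{NB}(\nu,r)$ be the law with weights $(1-r)^\nu(\nu)_jr^j/j!$, and let $J\sim\mathrm{NB}(\alpha+\beta,\cos^2\phi)$. Then

$$G_\phi(c)=\sum_{n\ge0}P(J\le n)\,\omega_nM_n(\xi),\tag{2.5}$$

where $\omega_n=n!\,\Gamma(\alpha+\beta+n)/\mathrm B(\alpha,\beta)$ and

$$M_n(\xi)=\sum_{k=0}^n\frac{b^{2k+\alpha+1/2}(1-b)^{2(n-k)+\beta+1/2}}{k!\,(n-k)!\,\Gamma(\alpha+1+k)\,\Gamma(\beta+1+n-k)}.$$

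### 2.3 The optimal bound in practice

In applications $R$ is known, and this information improves (1.1). Let $p_{\rm TOHM}$ be the right side of (1.1), and let $p_{\rm BF}=Rp(c)$ be the Bonferroni bound.

**Result 4.** *Consider the Gaussian family with $0\le c_0\le c$, or the $\chi^2_s$ family with $c_0\le c$ and $c_0c\ge(s+2)^2$. Suppose that $\Theta$ has $R\ge2$ points and $E[N_{c_0}]=m$. There is a unique $\phi$ with $(R-1)h_\phi(c_0)=m$, and*

$$P\Big(\max_\Theta W>c\Big)\le p_{\rm OPT}:=p(c)+(R-1)h_\phi(c)\le\min(p_{\rm TOHM},p_{\rm BF}).$$

Let $\Pi(c;R,m)$ be the supremum of $P(\max W>c)$ over all processes in the family that have $R$ points and $E[N_{c_0}]\le m$. This is the best bound that these two inputs can support.

**Result 5.** *Fix $c_0\ge0$ in the Gaussian family, or $c_0>0$ in the $\chi^2_s$ family. As $c\to\infty$,*

$$\Pi(c;R,m)=1-\exp\{-(1+o(1))\,p_{\rm OPT}\},$$

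*uniformly in $R\ge2$ and $0\le m\le(R-1)h_{\bar\phi}(c_0)$. In particular, $\Pi/p_{\rm OPT}\to1$ whenever $p_{\rm OPT}\to0$.*

## 3. Practical matters: choosing $c_0$ and $R$

For Gaussian, $\bar\chi^2_{01}$ and $t$ statistics, any $c_0\ge0$ may be used on any grid. This covers the limiting processes in all three case studies of Algeri and van Dyk, with the bound doubled for their two-sided test. Their graphical check that $E[N_{c_0}]$ has stabilized in $R$ is not needed for validity, provided the upcrossings are counted on the grid used for the test. The choice of $R$ still affects power.

For $\chi^2_s$ statistics, $c^*$ is approximately $1.50$, $2.51$ and $3.52$ for $s=1,2,3$. Gross and Vitells use $c_0=0.5$ for $s=1$ and $c_0=s-1$ otherwise. These values lie below $c^*$, so they do not work for every $c$. By Result 3(ii), they are safe once $c\ge8$ and $c\ge(s+1)^2/(s-1)$, respectively.

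For $F_{s,v}$ statistics with $v\ge2$, the choice $c_0=2$ always works.

## 4. Comparing the optimal, TOHM and Bonferroni bounds

Algeri and van Dyk ask how $R$ and $c$ must grow for $p_{\rm TOHM}$ and $p_{\rm BF}$ to agree, and they study this by simulation. Consider the Gaussian family with $c_0$ fixed and $\phi$ as in Result 4. If $R,c\to\infty$ and $c\phi\to\zeta\in[0,\infty]$, then (2.2) and Mills' ratio give

$$\frac{p_{\rm TOHM}}{p_{\rm BF}}\to\frac{\zeta}{\sqrt{2\pi}},\qquad\frac{p_{\rm OPT}}{p_{\rm BF}}\to2\Phi(\zeta/2)-1 .$$

The second limit is the factor found by Efron (1997) for known correlations. The two older bounds agree asymptotically exactly when $R\sim\sqrt{2\pi}\,c\,e^{c_0^2/2}m$. Both then exceed $p_{\rm OPT}$ by a factor of about $1.27$.

In their dark matter example, Algeri and van Dyk report $p_{\rm BF}=2.99\cdot10^{-8}$ and $p_{\rm TOHM}=2.11\cdot10^{-8}$. Recovering $m$ from their figures gives $p_{\rm OPT}\approx1.9\cdot10^{-8}$.

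## 5. Discussion

For the four standard families, the smoothness and factorization hypotheses of TOHM can be replaced by a necessary and sufficient condition on $c_0$. As in the original theorem, the statements concern the limiting process and the exact value of $E[N_{c_0}]$, so sampling and Monte Carlo errors are not covered.

Two questions remain open. For $\chi^2$ and $F$ processes with $c_0<c^*$, formula (2.1) decides whether a given pair is safe, but we have no closed form for the boundary. We have also not proved an analogue of Result 5 for $t$ and $F$ processes.

## Supplementary Materials

### S.1 Derivation of (2.2)–(2.5)

**Gaussian and $t$.** Let $Y$ be a rotation-invariant vector in the plane, let $e_1,e_2$ be unit vectors at angle $\psi$, and let $b\ge0$. Given $\|Y\|>b$, each event $\langle Y,e_i\rangle>b$ is an arc of half-length $\arccos(b/\|Y\|)\le\pi/2$. One arc minus the other has length $\min\{\psi,2\arccos(b/\|Y\|)\}$. Hence

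$$P(\langle Y,e_1\rangle\le b<\langle Y,e_2\rangle)=\frac1\pi\int_0^{\psi/2}P(\|Y\|>b/\cos y)\,dy.$$

A standard Gaussian $Y$ gives (2.2).

In the $t$ family, $W>c$ means $Z_1/\|X\|>b=c/\sqrt{v+c^2}$, and the pair of directions of $X_1,X_2$ is rotation invariant. Given $\psi$, the identity therefore applies with $Y$ the planar projection of a uniform unit vector in $\mathbb R^{v+1}$. Here $P(\|Y\|>y)=(1-y^2)_+^{(v-1)/2}$, which gives (2.3). Negative $c$ follow by symmetry in both families.

**$\chi^2$.** Kibble's (1941) bivariate gamma law $\mathrm K(\nu,r)$ has Laplace transform

$$L_{\nu,r}(y,y')=\{(1+y)(1+y')-ryy'\}^{-\nu}.$$

For $r<1$, it is the law of two variables that, given $J\sim\mathrm{NB}(\nu,r)$, are independent gamma with shape $\nu+J$ and scale $1-r$. Summing this mixture gives the density of $\mathrm K(\nu+1,r)$ on the diagonal:

$$f_{\nu+1,r}(x,x)=\frac{x^\nu r^{-\nu/2}}{\Gamma(\nu+1)(1-r)}\,e^{-2x/(1-r)}I_\nu\Big(\frac{2x\sqrt r}{1-r}\Big).$$

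The pair $(W_1/2,W_2/2)$ has law $\mathrm K(\nu,\cos^2\phi)$. We differentiate in $r$, as in Royen (2014). The distribution function of $\mathrm K(\nu,r)$ has Laplace transform $L_{\nu,r}/(yy')$, whose $r$-derivative is $\nu L_{\nu+1,r}$. By uniqueness of Laplace transforms, and because $h_0=0$,

$$h_\phi(c)=\nu\int_{\cos^2\phi}^1f_{\nu+1,r}(x,x)\,dr.$$

The substitution $r=e^{-2\tau}$ gives (2.4).

**$F$.** Apply the mixture representation to the numerators and the denominators, with independent indices $J_1,J_2$, and put $J=J_1+J_2$. Given $J=j$, the index $J_1$ is beta-binomial. The variables $sW_i/(v+sW_i)$ are then distributed as two independent draws from the posterior of a success probability, after $j$ Bernoulli trials with a $\mathrm{Beta}(\alpha,\beta)$ prior.

Let $P_n$ be the posterior probability of $[0,b]$ after $n$ trials. It is a bounded martingale that converges to an indicator. The upcrossing probability given $J=j$ is therefore

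$$E[P_j(1-P_j)]=\sum_{n\ge j}E[(P_{n+1}-P_n)^2].$$

After $k$ successes in $n$ trials, put $A=\alpha+k$, $A'=\beta+n-k$ and $\Delta=b^A(1-b)^{A'}/\mathrm B(A,A')$. The next increment is $-\Delta/A$ with probability $A/(A+A')$, and $\Delta/A'$ otherwise. Thus

$$E[(P_{n+1}-P_n)^2]=\sum_k\binom nk\frac{\mathrm B(A,A')}{\mathrm B(\alpha,\beta)}\frac{\Delta^2}{AA'}=a\,\omega_nM_n,\tag{S.1}$$

and averaging over $J$ gives (2.5).

### S.2 Proof of Result 2

**Step 1: every pair is a mixture.** We show that any two points of a process satisfy

$$P(W(\theta)\le c<W(\theta'))=\int h_\phi(c)\,Q(d\phi)\tag{S.2}$$

for a probability measure $Q$ on $[0,\bar\phi]$ that does not depend on $c$. In the Gaussian, $t$ and $F$ families, $Q$ is a point mass. For $F$, change the sign of $X(\theta')$ if necessary.

In the $\chi^2$ family, let $\rho_1,\dots,\rho_s$ be the singular values of the cross-covariance matrix. After separate rotations of the two vectors, the pair $(W(\theta)/2,W(\theta')/2)$ is seen to have Laplace transform $\prod_iL_{1/2,\rho_i^2}$. For $U$ uniform on the unit sphere, a Gaussian integral in polar coordinates gives

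$$\prod_i(1-\lambda\rho_i^2)^{-1/2}=E\Big[\Big(1-\lambda\sum_i\rho_i^2U_i^2\Big)^{-s/2}\Big],\qquad0\le\lambda<1.$$

Taking $\lambda=yy'/\{(1+y)(1+y')\}$ proves (S.2), with $\cos^2\phi=\sum\rho_i^2U_i^2$. Mixture representations of this kind go back to Griffiths (1969).

**Step 2: small angles.** We show that, for a constant $C>0$ not depending on $c$,

$$h_\phi(c)/\phi\to C\,a(c)\qquad(\phi\to0).\tag{S.3}$$

In the Gaussian family this follows from (2.2). In the $\chi^2$ family put $\kappa=\nu^2-1/4$. The expansion $I_\nu(z)=e^z(2\pi z)^{-1/2}\{1-\kappa/(2z)+O(z^{-2})\}$ gives

$$k_\tau(x)=\Big(\frac{\sinh\tau}{2\pi}\Big)^{1/2}\exp\Big\{-\frac\tau2\Big(x+\frac\kappa x\Big)+O(\tau^2)\Big\}.\tag{S.4}$$

Since $T\sim\phi^2/2$, (S.3) follows from (2.4).

For $t$ and $F$, take $X(\theta)=Y\cos\theta+Y'\sin\theta$ with $Y,Y'$ independent standard Gaussian vectors. As $\theta$ runs over $[0,2\pi]$, the direction of $X(\theta)$ traces a uniformly random great circle. By Crofton's formula, the expected number of upcrossings is proportional to the area of $\{W=c\}$ on the unit sphere, which is proportional to $a(c)$. There are at most two upcrossings, and the count on a grid of mesh $\phi$ converges almost surely to the full count. The grid count has mean $\lfloor2\pi/\phi\rfloor h_\phi(c)$, so (S.3) follows.

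**Step 3: conclusion.** On a finite grid,

$$\mathbb 1\{\max W>c\}\le\mathbb 1\{W(\mathcal L)>c\}+N_c,\tag{S.5}$$

and (S.2) gives $E[N_c]\le K(c_0,c)E[N_{c_0}]$. Monotone convergence extends the bound to countable $\Theta$. For $R=2$, (S.5) is an equality, so no smaller constant works. The inequality in (2.1) follows from (S.3).

Finally, let $X$ be mean-square continuous, and exhaust a dense $\Theta$ by finite grids. The cross-covariances of neighbors tend to $I_d$ uniformly, so the supports of the measures $Q$ shrink uniformly to $0$. Then (S.3) gives $E[N_c]/a(c)=E[N_{c_0}]/a(c_0)$. ∎

### S.3 Proof of Result 3

By (2.2) and (2.3), every $G_\phi$ is nonincreasing in $|c|$, and $G_{\pi/2}$ is strictly decreasing in $|c|$. This proves (i). For the other two families, we show that $g$ is unimodal and that the modes of the functions $k_\tau$ and $M_n$ are ordered.

**Lemma S1.** *In the $\chi^2$ and $F$ families, $g$ increases strictly up to a point $c^\circ$ and then decreases strictly.*

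*Proof.* Use the variable $y=\sqrt c$ for $\chi^2$, and $y=\arcsin\sqrt b$ for $F$. The marginal density $f$ in this variable is proportional to $a$, so we may take $g=p(1-p)/f$. This function is analytic and positive, and it vanishes at both ends of its range.

Put $\ell=f'/f$, so that $g'=2p-1-g\ell$. At a critical point, $g^2\ell^2=1-4gf$, and hence

$$g''=-2f-g\ell'=\frac{Vg^2-1}{2g},\qquad V=\ell^2-2\ell'.$$

Up to an additive constant, $V$ equals $(s^2-1)/y^2+y^2$ for $\chi^2$, and $(s^2-1)/\sin^2y+(v^2-1)/\cos^2y$ for $F$. Both are convex.

Suppose that $g$ has an interior local minimum. There $V\ge g^{-2}$. On each side lies a local maximum with a larger value of $g$, and there $V\le g^{-2}$. This contradicts the convexity of $V$. ∎

If $c_0<c^\circ$, the pair $(c_0,c^\circ)$ is therefore unsafe. To prove that $c^*=c^\circ$, it remains to show that every $G_\phi$ is nonincreasing on $[c^\circ,\infty)$.

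#### The $\chi^2$ family

Put $\mu=\nu+1/2$, $w(z)=1/2+zI_\nu'(z)/I_\nu(z)$ and $D(z)=w(z)^2-z^2$. The next lemma uses the familiar Riccati method for Bessel ratios; compare Amos (1974), Simpson and Spector (1984) and Segura (2021).

**Lemma S2.** *The function $D$ is nonincreasing, and $\kappa\le D\le\mu^2$. Moreover, $w'(z)\ge z/\sqrt{z^2+(\nu+1)^2}$.*

*Proof.* We use a comparison principle: if $y(0)\ge0$, $q\ge0$ and $zy'+qy\ge0$ for $z>0$, then $y\ge0$. Indeed, $y$ cannot decrease while it is negative.

The series of $I_\nu$ has positive coefficients, so $w$ increases from $w(0)=\mu\ge1$. Bessel's equation gives $zw'=z^2+\kappa-w^2+w$, whence

$$zD'+2(w-1)(D-\kappa)=2\kappa.$$

Thus $D\ge\kappa$. Differentiating, we find that $y=-zD'$ satisfies $zy'+2(w-1)y=2zw'(D-\kappa)\ge0$. Hence $D'\le0$ and $D\le D(0)=\mu^2$.

Now put $\lambda=\nu+1$, $S=\sqrt{z^2+\lambda^2}$ and $t=\lambda/S\le1$. Since $\lambda(1-t)\ge(1-t^4)/4$,

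$$w^2\le z^2+\mu^2=S^2-\lambda+\tfrac14\le(S-t^2/2)^2.$$

It follows that $z(z/S)'+2w\,z/S\le2z$. Differentiating the equation for $w$ gives $zw''+2ww'=2z$. The comparison principle applied to $w'-z/S$ completes the proof. ∎

With $z=x/\sinh\tau$,

$$x\,\partial_x\log k_\tau(x)=w(z)-x\coth\tau=\sqrt{z^2+D(z)}-\sqrt{z^2+x^2}.\tag{S.6}$$

This has the sign of $D(x/\sinh\tau)-x^2$, which is strictly decreasing in $x$ and nondecreasing in $\tau$. So $k_\tau$ is unimodal, its mode $x_\tau$ is nondecreasing in $\tau$, and $\sqrt\kappa\le x_\tau\le\mu$. In particular, $\sqrt{s^2-1}\le c^\circ\le s+1$.

Fix $T<\infty$. For $x\ge x_T$, every $k_\tau$ in (2.4) is nonincreasing, and so is $G_\phi$. For $c^\circ/2\le x\le x_T$, write $G_\phi$ as $g$ minus the integral over $\tau>T$. On this range $g$ decreases and every $k_\tau$ with $\tau>T$ increases. Hence $G_\phi$ is nonincreasing on $[c^\circ,\infty)$, and $c^*=c^\circ$.

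For the criterion on $c_0c$, we use the following inequality. If $yy'\ge\lambda^2$, then

$$\sqrt{y^2+\lambda^2\sinh^2\tau}+\sqrt{y'^2+\lambda^2\sinh^2\tau}\le(y+y')\cosh\tau.\tag{S.7}$$

To see this, replace $\lambda^2$ by $yy'$, factor $\sqrt y$ and $\sqrt{y'}$ out of the two roots, and apply Cauchy–Schwarz.

Since $D\le\mu^2$, the expression (S.6) at a point $y$ is at most

$$\vartheta(y)=\big\{\sqrt{y^2+\mu^2\sinh^2\tau}-y\cosh\tau\big\}/\sinh\tau.$$

Let $x_0=c_0/2$ and suppose that $x_0x\ge\mu^2$. Then (S.7) gives $\vartheta(y)+\vartheta(x_0x/y)\le0$. Integrating over $[x_0,x]$ against $dy/y$ yields $k_\tau(x)\le k_\tau(x_0)$ for every $\tau$, so the pair is safe.

If instead $x_0<x$ and $x_0x<\kappa$, then (S.4) gives $k_\tau(x)>k_\tau(x_0)$ for all small $\tau$. The pair is then unsafe. This proves (ii).

#### The $F$ family

**Lemma S3.** *Let $1/2\le\alpha<\beta$ be real. Put $\kappa_\alpha=\alpha^2-1/4$, $\kappa_\beta=\beta^2-1/4$ and $\xi_\infty=\frac12\log(\kappa_\alpha/\kappa_\beta)\ge-\infty$. Each $M_n$ is unimodal, and the modes satisfy*

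$$0>\log\frac{\alpha+1/2}{\beta+1/2}=\xi_0\ge\xi_1\ge\xi_2\ge\dots\ge\xi_\infty.$$

*Proof.* Write $M=M_n$, $\sigma=\sigma_n=2n+\alpha+\beta+1$ and $M_{-1}=0$. The $k$th term $m_k$ of $M$ satisfies $m_k'=(q-\sigma b)m_k$, where $q=2k+\alpha+1/2$. Also $q^2-q-\kappa_\alpha=4k(k+\alpha)$, so

$$\sum_k(q^2-q-\kappa_\alpha)m_k=4b^2M_{n-1}.$$

Put $Z=4M_{n-1}-\sigma(\sigma-1)M$. The last identity and its mirror image become

$$\begin{aligned}b^2Z&=M''+(2\sigma b-1)M'-\kappa_\alpha M,\\(1-b)^2Z&=M''-\{2\sigma(1-b)-1\}M'-\kappa_\beta M.\end{aligned}\tag{S.8}$$

Let $\Lambda(\xi)=\kappa_\beta e^\xi-\kappa_\alpha e^{-\xi}$, which is increasing and is positive exactly for $\xi>\xi_\infty$. Eliminating $Z$ gives

$$-\sinh\xi\;M''+(\sigma-\cosh\xi)M'+\tfrac12\Lambda M=0.\tag{S.9}$$

Thus $M'(0)<0$, and $M''=\Lambda M/(2\sinh\xi)$ at every critical point. All local maxima therefore lie in $[\xi_\infty,0)$, and no local minimum lies in $(\xi_\infty,0)$. Since $M$ is analytic and vanishes at $\pm\infty$, it is unimodal, with mode $\xi_n\in[\xi_\infty,0)$. The value of $\xi_0$ is read off from $M_0$.

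Subtracting the equations in (S.8) gives $(1-2b)Z=-2(\sigma-1)M'-\Lambda(0)M$. Differentiating this and evaluating at $\xi_n$, we obtain

$$2(1-2b)^2M_{n-1}'(\xi_n)=b(1-b)\,\delta_n\,M_n(\xi_n),\qquad\delta_n=(\sigma_n-1)\Lambda(\xi_n)-\Lambda(0).$$

In particular $\delta_0=0$. Suppose that $\delta_{n-1}\ge0$. If $\xi_n>\xi_{n-1}$, then $\delta_n>\delta_{n-1}\ge0$, so $M_{n-1}$ is increasing at a point beyond its mode. This is impossible. Hence $\xi_n\le\xi_{n-1}$, which gives $M'_{n-1}(\xi_n)\ge0$ and $\delta_n\ge0$. The lemma follows by induction. ∎

*The case $s\le v$.* By (2.5), $G_\phi$ is a mixture of the tail sums $\sum_{n\ge j}\omega_nM_n$. Let $s<v$. The $j$th tail sum is nonincreasing for $\xi\ge\xi_j$. For $c\ge c^\circ$ and $\xi\le\xi_j$, it equals $g-\sum_{n<j}\omega_nM_n$, a decreasing function minus increasing ones. Hence $c^*=c^\circ$. All modes are at most $\xi_0$, which gives the stated upper bound.

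If $s=v$, letting $\beta\downarrow\alpha$ shows that every $M_n$ is nonincreasing for $\xi\ge0$. Since $g$ is even in $\xi$, we get $c^*=c^\circ=1$.

*The case $s>v$.* Formula (2.5) is unchanged if we exchange $\alpha$ with $\beta$ and $\xi$ with $-\xi$. We may therefore keep the notation $\alpha<\beta$ of Lemma S3. The claimed value of $c^*$ then corresponds to $\xi_\infty$, and two assertions are needed:

- Every $G_\phi$ is nondecreasing for $\xi\le\xi_\infty$.
- For each $\xi'>\xi_\infty$ there are $\xi''<\xi'$ and $\phi$ with $G_\phi(\xi'')>G_\phi(\xi')$.

Lemma S3 gives the first assertion, and also the second when $\xi'\ge0$. Otherwise choose $\xi_\infty<\xi'''<\xi''<\xi'<0$ and put $\eta=\Lambda(\xi''')/4>0$. By (S.9), the function $y=M_n'/M_n+2\eta/\sigma$ satisfies

$$|\sinh\xi|\,y'\le-(\sigma-\cosh\xi)\,y\qquad\text{on }[\xi''',\xi'].$$

Also $|M_n'/M_n|\le\sigma$. Gronwall's inequality bounds $y$ from above on $[\xi'',\xi']$ by a quantity exponentially small in $\sigma$. So $M_n'/M_n\le-\eta/\sigma$ on that interval for large $n$.

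By Stirling's formula, each term of (S.1) with $|k-nb|\le\sqrt n$ has order $n^{-2}$. Hence $\omega_nM_n(\xi')\ge C_1n^{-3/2}$, and for large $n$

$$\omega_n\{M_n(\xi'')-M_n(\xi')\}\ge C_2n^{-5/2},\qquad C_1,C_2>0.$$

As $\phi\downarrow0$, the quantity $(\sin\phi)^{-2(\alpha+\beta)}P(J\le n)$ increases to a finite limit of order $n^{\alpha+\beta}$. Since $\alpha+\beta\ge3/2$, the series $\sum n^{\alpha+\beta-5/2}$ diverges. By (2.5) and monotone convergence, $G_\phi(\xi'')>G_\phi(\xi')$ for small $\phi$. This proves (iii). ∎

### S.4 Proof of Result 4

The map $\phi\mapsto h_\phi(c_0)$ is continuous and strictly increasing. By (S.2), the required $\phi$ exists and is unique. Define the increasing function $\Psi$ by $\Psi(h_\phi(c_0))=h_\phi(c)$. We show that it is concave.

In the Gaussian family its slope is $\exp[-(c^2-c_0^2)/\{2\cos^2(\phi/2)\}]$, which is nonincreasing in $\phi$.

In the $\chi^2$ family its slope is proportional to $k_T(x)/k_T(x_0)$. Put $z=x/\sinh\tau$ and $z_0=x_0/\sinh\tau$. Then

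$$\sinh\tau\;\partial_\tau\log\frac{k_\tau(x)}{k_\tau(x_0)}=(z-z_0)-\cosh\tau\,\{w(z)-w(z_0)\}.$$

With $\lambda=\nu+1$, we have $x_0x\ge\lambda^2$. Lemma S2 and (S.7) give

$$w(z)-w(z_0)\ge\frac{(z-z_0)(x+x_0)}{\sqrt{x^2+\lambda^2\sinh^2\tau}+\sqrt{x_0^2+\lambda^2\sinh^2\tau}}\ge\frac{z-z_0}{\cosh\tau}.$$

So the slope is nonincreasing here too.

Now (S.2) and Jensen's inequality give $E[N_c]\le(R-1)\Psi(m/(R-1))$, and (S.5) gives the bound $p_{\rm OPT}$. Since $\Psi(0)=0$ and $\Psi'(0)=a(c)/a(c_0)$, we have $p_{\rm OPT}\le p_{\rm TOHM}$. Since $h_\phi(c)\le p(c)$, we have $p_{\rm OPT}\le p_{\rm BF}$. ∎

### S.5 Proof of Result 5

Write $p=p(c)$, and take $c$ large enough for Result 4 to apply. Note that $p_{\rm OPT}$ increases with $m$.

**Upper bound.** Give each pair of neighbors a weight equal to its upcrossing probability at level $c$, which is at most $p$. Cut the grid into consecutive blocks that share endpoints, closing a block as soon as its weight reaches $\sqrt p$. Let $q_j$ be $p$ plus the weight of block $j$. By (S.5), that block contains an exceedance with probability at most $q_j$. There are at most $1+E[N_c]/\sqrt p$ blocks, so

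$$\max_jq_j\le\sqrt p+2p,\qquad\sum_jq_j\le(1+\sqrt p)\,p_{\rm OPT}.$$

Represent the process linearly in a standard Gaussian vector with law $\gamma$. The absence of exceedances in block $j$ defines a convex set $C_j$. With $C=\bigcap_jC_j$, it suffices to prove that

$$\log\gamma(C)\ge-(1+o(1))\sum_jq_j.\tag{S.10}$$

In the $\chi^2$ family the sets are symmetric. Royen's (2014) inequality $\gamma(\bigcap C_j)\ge\prod\gamma(C_j)$ for symmetric convex sets then gives (S.10).

In the Gaussian family we use the functional form of the centered correlation inequality of Nakamura and Tsuji (2025): *if the $f_j$ are log-concave, $0<\int f_j\,d\gamma<\infty$ and $\int xf_j\,d\gamma=0$, then $\int\prod f_j\,d\gamma\ge\prod\int f_j\,d\gamma$.* We center the indicators by exponential tilting, adapting the variational argument of Mulgund (2026). For $z$ in the interior of $C$, let

$$H_j(z)=\min_u\log\int\mathbb 1_{C_j}(x+z)e^{\langle u,x\rangle}d\gamma(x)=\min_u\big\{\tfrac12\|u\|^2+\log\gamma(C_j-z-u)\big\}.$$

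The function being minimized is smooth and coercive, with positive definite Hessian. Its minimizer $u_j(z)$ is therefore smooth, and the second expression shows that $\nabla H_j=-u_j$.

Clearly $H_j\le0$. If $z$ is at distance $\epsilon$ from the boundary of $C_j$, taking $u$ to be the outward unit normal divided by $\epsilon$ gives $e^{H_j(z)}\le e\epsilon$. Hence $\sum_jH_j(z)-\|z\|^2/2$ has an interior maximizer $z$, and there $\sum_ju_j=-z$.

At this $z$, the functions $f_j(x)=\mathbb 1_{C_j}(x+z)e^{\langle u_j,x\rangle}$ are centered, and $\int\prod f_j\,d\gamma=e^{\|z\|^2/2}\gamma(C)$. Consequently

$$\log\gamma(C)\ge\sum_jH_j(z)-\tfrac12\|z\|^2\ge\sum_jH_j(0).$$

Define $y_j$ by $\Phi(y_j)=1-q_j$, so that $y_j\to\infty$ uniformly. The Neyman–Pearson lemma gives

$$e^{H_j(0)}\ge\inf_{t\ge0}e^{t^2/2}\Phi(y_j-t).$$

For $t\le y_j^{-2}$, the expression is at least $\Phi(y_j-y_j^{-2})=1-(1+o(1))q_j$. For larger $t$, with $Y$ standard normal, it is at least

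$$E[\cosh(tY);|Y|\le y_j]\ge1-2q_j+y_j^{-4}/4\ge1$$

once $c$ is large. This proves (S.10).

**Lower bound.** The case $m=0$ is trivial. Otherwise fix $\epsilon\in(0,1)$, and let $\phi$ be as in Result 4. Let $\phi'$ be the largest angle in $(0,\pi/4]$ with $h_{\phi'}(c_0)\le(1-\epsilon)h_\phi(c_0)$. For large $c$, uniformly in $\phi$,

$$h_{\phi'}(c)\ge(1-\epsilon)h_\phi(c).\tag{S.11}$$

If $\phi'<\pi/4$, this follows from the concavity of $\Psi$. If $\phi'=\pi/4$, it follows from $h_{\pi/4}(c)\sim p$. The latter holds because $\|X_1\|^2+\|X_2\|^2$ is dominated by $\{1+\cos(\pi/4)\}\chi^2_{2d}$, so a double exceedance has probability $o(p)$.

By (S.3), there is $\eta>0$ with $h_{\phi'}(c_0)\ge\eta\phi'$ for all $\phi'\le\pi/4$. Fix an integer $n$ with $\epsilon\eta\sqrt n\ge2$. Let $e(t)\in\mathbb R^{n+1}$ have coordinates $\binom nj^{1/2}\cos^{n-j}t\,\sin^jt$, so that $\langle e(t),e(t')\rangle=\cos^n(t-t')$.

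Define a block by sampling $X(t)=\Xi e(t)$ at $t=0,\Delta,\dots,k\Delta$. Here $\Xi$ is a $d\times(n+1)$ standard Gaussian matrix, $\cos^n\Delta=\cos\phi'$ and $k=\lfloor\pi/(2\Delta)\rfloor$. From $n\Delta^2/2\le-\log\cos\phi'\le\phi'^2$ we get $k\phi'\ge\sqrt n/2$.

Fill the $R$ positions with independent blocks, shortening the last one if necessary. Each junction adds at most $1$ to $E[N_{c_0}]$. The full block before it saves

$$k\{h_\phi(c_0)-h_{\phi'}(c_0)\}\ge\epsilon\eta k\phi'\ge1.$$

Hence $E[N_{c_0}]\le m$.

We next show that a block rarely contains two runs of exceedances, which is a form of Hotelling's (1939) non-overlap property for tubes. We claim that there is $\delta>0$ such that $\{t\in[0,\pi/2]:\|\Xi e(t)\|>1\}$ is an interval whenever the Frobenius norm satisfies $\|\Xi\|^2\le1+\delta$.

If not, there are matrices $\Xi_i\to\Xi$ with $\|\Xi\|\le1$, and points $t_i<t_i'<t_i''$, such that $f_i=\|\Xi_ie(\cdot)\|^2$ exceeds $1$ at $t_i$ and $t_i''$ but not at $t_i'$. Along a subsequence $t_i\to t$, and $\|\Xi e(t)\|\ge1$ forces $\Xi=ye(t)^\top$ for a unit vector $y$. Then $f_i\to\cos^{2n}(\cdot-t)$ with all derivatives, so $t_i''\to t$. For large $i$, the function $f_i$ is concave on a fixed neighborhood of $t$. This is a contradiction, and the claim follows.

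Put $u=c$ in the Gaussian family and $u=\sqrt c$ in the $\chi^2$ family. Let $Y$ be the number of runs of exceedances in a block with $k'$ steps, so that $E[Y]=p+k'h_{\phi'}(c)$. Since $\|X(t)\|^2$ is a trigonometric polynomial of degree at most $2n$, we have $Y\le2n+1$. By the claim, $Y\le1$ unless $\|\Xi\|^2>(1+\delta)u^2$, an event of probability $o(p)$. Thus $P(Y\ge1)\ge(1-\epsilon)E[Y]$ for large $c$, uniformly over all blocks.

Sum over the blocks, and use $p\ge h_{\phi'}(c)$ and (S.11). The exceedance probabilities of the blocks add up to at least $(1-\epsilon)^2p_{\rm OPT}$. By independence,

$$1-\Pi(c;R,m)\le\exp\{-(1-\epsilon)^2p_{\rm OPT}\}$$

for all $c$ beyond a level that does not depend on $R$ or $m$. ∎
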